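\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\cS}{\mathcal S}
\newcommand{\I}{\mathrm{i}}
\newcommand{\oT}[1]{\overline{\Teich(#1)}}
\numberwithin{equation}{section}

\begin{document}

\title[WP geodesics with $1$--dimensional limit sets]{A short construction of Weil-Petersson geodesics with $1$--dimensional limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brock, Leininger, Modami and Rafi that a Weil-Petersson geodesic ray with nonminimal ending lamination can accumulate on a whole interval in the Thurston boundary.
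\end{abstract}

\maketitle

\section{Introduction}

Almost every Teichm\"uller geodesic ray converges in the Thurston compactification, by a theorem of Masur \cite{Mas82}. Lenzhen \cite{Len08} found the first rays that do not, and further examples appear in \cite{LLR,CMW,LMR}.

For a Weil-Petersson (WP) ray, the corresponding questions are posed in terms of the \emph{ending lamination} of Brock, Masur and Minsky \cite{BMM}. Brock, Leininger, Modami and Rafi showed in \cite{BLMRa} that the ray converges if this lamination is minimal, filling and uniquely ergodic, and that it can accumulate on a circle if unique ergodicity fails. In \cite{BLMRb} they treated the nonminimal case. We give a new proof of their result.
\medskip

\noindent{\bf Theorem~\ref{thm:main}.} {\em Some WP geodesic rays have a nonminimal, nonuniquely ergodic ending lamination and a $1$--dimensional limit set in the Thurston compactification.}
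\medskip

As in \cite{BLMRb}, the surface has genus $2$ and the limit set is the full simplex spanned by two disjoint minimal laminations; see Theorem~\ref{thm:limit}. We keep the setting of that paper, which is modeled on Lenzhen's: the ray follows the stratum where a separating curve $\alpha$ is pinched. We also finish with the same connectedness argument.

In between, \cite{BLMRb} prescribes two interlaced continued fractions subject to several growth conditions and follows the ray past each convergent. This uses subsurface projections, the bounded geodesic image theorem, a compactness theorem for WP segments, and a general expansion of hyperbolic length. We replace these by two observations. First, the oscillation of the ray follows from the incompleteness of the metric and Baire's theorem. Second, $\alpha$ can only shrink and twist at a polynomial rate, while curves on either side of it grow exponentially. The rays we obtain are generic in a natural family, but are not given by prescribed continued fractions. No result of \cite{BLMRa,BLMRb} is used.

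\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We write $f\prec g$ if $f\leq Kg$ for a constant $K>0$, and $f\asymp g$ if $f\prec g\prec f$. These constants, and those in $O(\cdot)$, may depend on the ray and on other choices fixed once and for all. They never depend on time, or on curves that vary with time.
\end{notation}

\noindent{\bf Teichm\"uller space.} A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves. We write $\ell_\gamma$ for hyperbolic length and $\I(\cdot,\cdot)$ for intersection number. Both extend continuously to the space $\ML(S)$ of measured laminations. Every $X\in\Teich(S)$ has a \emph{Bers pants decomposition}, whose curves have length at most the Bers constant $B=B(S)$. Any curve of length at most $B$ is a \emph{Bers curve} at $X$. By the collar lemma, if $\ell_\gamma(X)\leq C$ then
\begin{equation}\label{eq:collar}
\I(\beta,\gamma)\prec \ell_\beta(X)
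\end{equation}
for all curves $\beta$, with a constant depending only on $C$. See \cite[Chapters 4, 5]{Bus}.

Measured laminations in the interior of a one-holed or once-punctured torus correspond to real homology classes up to sign, and $\I$ is the absolute value of the intersection form. Rational slopes give weighted curves, and irrational slopes give minimal, uniquely ergodic laminations. For curves $\beta$ and $\gamma\neq\gamma'$ in such a torus, and any hyperbolic metric,
\begin{equation}\label{eq:norm}
\ell_\beta\leq \I(\beta,\gamma')\,\ell_\gamma+\I(\beta,\gamma)\,\ell_{\gamma'}
\end{equation}
(compare McShane and Rivin \cite{MR}). Indeed, with suitable orientations $\I(\beta,\gamma')\gamma+\I(\beta,\gamma)\gamma'$ is homologous to $\I(\gamma,\gamma')\beta$. Resolving its crossings according to the orientations gives an embedded multicurve, which must have a component isotopic to $\beta$.
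\medskip

\noindent{\bf Weil-Petersson metric.} The WP metric is K\"ahler. We write $d$ for its distance, $\nabla$ for its connection and $J$ for the complex structure. Its completion $\oT{S}$ is a $\CAT(0)$ space, made up of strata $\cS(\sigma)$ in which a multicurve $\sigma$ is pinched. Each stratum is convex, and is isometric to the product of the Teichm\"uller spaces of the components of $S\setminus\sigma$. Lengths of curves extend continuously to $\oT{S}$, taking the value $\infty$ where the curve crosses a pinched curve. The \emph{non-refraction} property says that a geodesic segment starting in $\Teich(S)$ lies in $\Teich(S)$, except possibly for its last point. See \cite{Mas76,DW,Wol03}.

We use four facts about length functions. Part (1) is from \cite{Wol87}. Parts (2), (3) and (4) are from Corollary 4.10, Lemma 3.16 and \S1.2 of \cite{Wol08}, respectively; part (4) is also stated in \cite[\S3]{Wol09}.

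\begin{thm}[Wolpert]\label{thm:wolpert}
The following hold on $\Teich(S)$, with constants independent of the curve $\gamma$.
\begin{enumerate}
\item $\ell_\gamma$ is strictly convex along WP geodesics.
\item The distance from $X$ to $\cS(\gamma)$ is at most $\sqrt{2\pi\ell_\gamma(X)}$.
\item $\|\grad\ell_\gamma\|^2\prec \ell_\gamma+\ell_\gamma^2e^{\ell_\gamma/2}$.
\item Let $W=\grad\ell_\gamma^{1/2}$ and $C>0$. Uniformly on $\{\ell_\gamma\leq C\}$, every tangent vector $U$ satisfies
\[
\nabla_UW=3\ell_\gamma^{-1/2}\langle JW,U\rangle JW+O\big(\ell_\gamma^{3/2}\|U\|\big).
\]
\end{enumerate}
\end{thm}

By (3), the gradient of $e^{-\ell_\gamma/2}$ is uniformly bounded. Hence
\begin{equation}\label{eq:lip}
\big|e^{-\ell_\gamma(X)/2}-e^{-\ell_\gamma(Y)/2}\big|\prec d(X,Y)
\end{equation}
for all curves $\gamma$ and all $X,Y\in\oT{S}$. This is our only use of (3).
\medskip

\noindent{\bf The Thurston compactification.} The space $\Teich(S)\cup\PML(S)$ is compact. If $X_n\in\Teich(S)$ converges to $[\bar\nu]\in\PML(S)$, there is a \emph{scaling sequence} of positive numbers $u_n\to0$ such that
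\[
u_n\ell_\mu(X_n)\to\I(\mu,\bar\nu)\quad\text{for every }\mu\in\ML(S);
\]
see \cite{Bon}. The \emph{limit set} of a ray that leaves every compact set is its set of accumulation points in $\PML(S)$. It is connected, since it is a nested intersection of compact connected sets.
\medskip

\noindent{\bf Ending lamination.} An \emph{ending measure} of a WP ray is a projective limit of distinct Bers curves at points of the ray. A \emph{pinching curve} is a curve whose length tends to $0$ along the ray. The pinching curves and the supports of the ending measures together form a lamination, called the \emph{ending lamination} \cite[\S2]{BMM}.

\section{Geodesics with nonminimal ending laminations}

\begin{thm}\label{thm:main}
Some WP geodesic rays have a nonminimal, nonuniquely ergodic ending lamination and a $1$--dimensional limit set in the Thurston compactification.
\end{thm}

From now on $S$ is closed of genus $2$, and $\alpha$ is a curve dividing it into one-holed tori $S_0$ and $S_1$. Thus $\cS(\alpha)=\Teich(S_0)\times\Teich(S_1)$, where the factors are Teichm\"uller spaces of once-punctured tori. For $h=0,1$, fix curves $a_h,b_h\subset S_h$ that intersect once. For a curve or measured lamination $\mu$ in $S_h$, set
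\[
|\mu|=\I(\mu,a_h)+\I(\mu,b_h),\qquad\text{and let}\quad L_h=\ell_{a_h}+\ell_{b_h}.
\]
We regard $L_h$ as a function on both $\oT{S}$ and $\oT{S_h}$.

Here is the plan. We first find rays in the two factors along which each of $L_0,L_1$ is, at times, far larger than the other. We then pass to a nearby ray $r$ in $\Teich(S)$. Convexity confines its limit points to combinations of $\alpha$ and two laminations $\bar\lambda_0,\bar\lambda_1$, and the weight on $\bar\lambda_h$ is recorded by $L_h$. It remains to show that the weight on $\alpha$ is zero.

\subsection{Geodesics in $\Teich(S_{1,1})$}

The completion of $\Teich(S_h)$ adds one point $X_\gamma$ for each curve $\gamma\subset S_h$. Fix $o_h\in\Teich(S_h)$, and let $V_h$ be the circle of unit tangent vectors at $o_h$. For $v\in V_h$, let $r_v\colon[0,T(v))\to\Teich(S_h)$ be the maximal geodesic with initial velocity $v$. Call $v$ \emph{finite} or \emph{infinite} according to the value of $T(v)$.

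The finite directions are those of the segments $[o_h,X_\gamma]$, so there are countably many. They are also dense, by the following argument of Brock \cite{Bro}. If $v$ is infinite, then by Bers' theorem and Theorem~\ref{thm:wolpert}(2), each $r_v(t)$ is within a uniform distance of some $X_\gamma$. By $\CAT(0)$ comparison, the angle between $v$ and $[o_h,X_\gamma]$ tends to $0$ as $t\to\infty$.

\begin{lem}\label{lem:baire}
For any $A>0$ there is a dense $G_\delta$ set of pairs $(v_0,v_1)\in V_0\times V_1$ such that $v_0,v_1$ are infinite and both of the functions
\[
\frac{L_0(r_{v_0}(t))}{L_1(r_{v_1}(t+2A))}\qquad\text{and}\qquad\frac{L_1(r_{v_1}(t))}{L_0(r_{v_0}(t+2A))}
\]
are unbounded as $t\to\infty$.
\end{lem}

\begin{proof}
Let $U_n$ be the set of pairs for which the first function is defined and exceeds $n$ at some time. It is open, since geodesics depend continuously on their initial velocity.

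Suppose that $v_0$ is finite and $v_1$ is infinite. As $t\to T(v_0)$, a curve crossing $a_0$ or $b_0$ is pinched along $r_{v_0}$. So the numerator tends to infinity while the denominator stays bounded, and $(v_0,v_1)\in U_n$. Such pairs are dense, so $U_n$ is dense.

The same holds for the sets $U_n'$ defined by the second function. By Baire's theorem, the pairs of infinite directions that lie in every $U_n$ and every $U_n'$ form a dense $G_\delta$ set. For such a pair both functions are continuous and unbounded on $[0,\infty)$.
\end{proof}

\subsection{Geodesics in $\Teich(S)$ and bounded length curves}

Let $v_0,v_1$ be any two infinite directions. Then $\hat r=(r_{v_0},r_{v_1})$ is a geodesic ray in $\cS(\alpha)$, of speed $\sqrt2$. By \eqref{eq:lip} there is an $\epsilon>0$ such that any curve of length at most $B$ at some point has length at most $B+1$ within distance $\epsilon$ of that point. Fix $Z\in\Teich(S)$ within $\epsilon$ of $(o_0,o_1)$.

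Since $\oT{S}$ is a complete $\CAT(0)$ space, there is a unique ray $r$ from $Z$ asymptotic to $\hat r$ \cite[Proposition II.8.2]{BH}, and we give it speed $\sqrt2$ as well. By non-refraction, $r$ lies in $\Teich(S)$. The function $d(r(t),\hat r(t))$ is convex and bounded, so it never exceeds $\epsilon$. Therefore
\begin{equation}\label{eq:transfer}
\text{every Bers curve at $r(t)$ has length at most $B+1$ at $\hat r(t)$.}
\end{equation}
In particular no such curve crosses $\alpha$. So a Bers pants decomposition at $r(t)$ consists of $\alpha$ and one curve in each $S_h$, and $\ell_\alpha(r(t))\leq B$ for all $t$.

Put $R=\sqrt{2\pi(B+1)}$ and $A=2R+1$. These numbers do not depend on $v_0,v_1$. If $\gamma\subset S_h$ is a Bers curve at $r(t)$, then $d(r_{v_h}(t),X_\gamma)\leq R$ by \eqref{eq:transfer} and Theorem~\ref{thm:wolpert}(2). Hence
\begin{equation}\label{eq:time}
|t-d(o_h,X_\gamma)|\leq R.
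\end{equation}

\begin{lem}\label{lem:growth}
There is a $\kappa>0$ such that every Bers curve $\gamma\subset S_h$ at $r(t)$ satisfies
\[
e^{\kappa t}\prec|\gamma|\prec\min\{L_h(r(t)),L_h(\hat r(t))\}.
\]
\end{lem}

\begin{proof}
The Euclidean algorithm joins $a_h$ to $\gamma$ by a chain of $O(1+\log|\gamma|)$ curves, in which consecutive curves intersect once. The group $\Mod(S_h)$ is transitive on pairs of curves that intersect once, so each step has the same WP length in $\oT{S_h}$. Thus \eqref{eq:time} gives $t\prec1+\log|\gamma|$, which is the first inequality. The second follows from \eqref{eq:collar} and \eqref{eq:transfer}.
\end{proof}

\begin{lem}\label{lem:compare}
For all large $t$, we have $L_h(\hat r(t-A))\prec L_h(r(t))\prec L_h(\hat r(t+A))$.
\end{lem}

\begin{proof}
For each curve $\gamma\subset S_h$, the set of times at which $\gamma$ is a Bers curve along $r$ is closed, and has diameter at most $2R$ by \eqref{eq:time}. These sets form a locally finite cover of $[0,\infty)$. By connectedness, every closed interval of length $A$ contains a time $s$ at which there are two distinct Bers curves $\gamma,\gamma'\subset S_h$. Then \eqref{eq:collar}, \eqref{eq:norm} and \eqref{eq:transfer} give
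\[
L_h(r(s))\asymp|\gamma|+|\gamma'|\asymp L_h(\hat r(s)).
\]
The functions $L_h\circ r$ and $L_h\circ\hat r$ are convex, and tend to infinity by Lemma~\ref{lem:growth}, so they are eventually increasing. Now use one such time $s$ in $[t-A,t]$ and another in $[t,t+A]$.
\end{proof}

\begin{prop}\label{prop:ending}
For $h=0,1$ there is a measured lamination $\bar\lambda_h$ in $S_h$, of irrational slope and with $|\bar\lambda_h|=1$, whose length is bounded along $r$. If $\lambda_h$ is its support, the ending lamination of $r$ is $\lambda_0\cup\lambda_1$ or $\lambda_0\cup\alpha\cup\lambda_1$.
\end{prop}

\begin{proof}
Let $\gamma_n\subset S_h$ belong to a Bers pants decomposition at $r(n)$. By Lemma~\ref{lem:growth}, $|\gamma_n|\to\infty$. So a subsequence of $\gamma_n/|\gamma_n|$ converges to an ending measure $\bar\lambda_h$ with $|\bar\lambda_h|=1$.

To bound its length we argue as in \cite[Lemma 2.10]{BMM}. By convexity, $\ell_{\gamma_n}(r(t))\leq\ell_{\gamma_n}(Z)+B$ for $t\leq n$. Dividing by $|\gamma_n|$ and passing to the limit gives $\ell_{\bar\lambda_h}(r(t))\leq\ell_{\bar\lambda_h}(Z)$. By \eqref{eq:transfer}, the same argument bounds the length of $\bar\lambda_h$ along $r_{v_h}$. If $\lambda_h$ were a curve, Theorem~\ref{thm:wolpert}(2) would confine the infinite ray $r_{v_h}$ to a bounded set. So the slope is irrational.

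Finally, every ending measure or pinching curve is either $\alpha$ or lies in some $S_h$. In the second case it cannot cross $\lambda_h$, so it is a multiple of $\bar\lambda_h$.
\end{proof}

\subsection{Estimates for the separating curve}

We first bound the rate at which $\alpha$ shrinks. The quantity $\rho$ in the next proof, and the bound on $\rho'$, are due to Burns, Masur and Wilkinson \cite[Lemma 4.15]{BMW}. The time scale $1/f$ appears in \cite{BMMW}, where this bound is used to keep geodesics close to a stratum.

\begin{lem}\label{lem:alpha}
We have $1/\ell_\alpha(r(t))\prec(1+t)^2$.
\end{lem}

\begin{proof}
Let $W=\grad\ell_\alpha^{1/2}$, and along $r$ set
\[
f=\ell_\alpha^{1/2},\qquad g=\langle JW,\dot r\rangle,\qquad\rho=\big((f')^2+g^2\big)^{1/2}.
\]
Since $f^2$ is strictly convex and bounded, $f'<0$, and so $\rho>0$. We have $f'=\langle W,\dot r\rangle$, and both $J$ and $\dot r$ are parallel. Hence Theorem~\ref{thm:wolpert}(4) gives
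\[
f''=3g^2/f+O(f^3),\qquad g'=-3gf'/f+O(f^3).
\]
The main terms cancel in $\rho\rho'=f'f''+gg'$, and we obtain
\begin{equation}\label{eq:ode}
|\rho'|\prec f^3,\qquad (f^2)''=2(f')^2+6g^2+O(f^4).
\end{equation}

Fix $t$ and put $m=f(t)$, so that $0<f\leq m$ on $[t,\infty)$. By the mean value theorem for second differences, some $s\in[t,t+2/m]$ satisfies
\[
m^{-2}(f^2)''(s)=f(t)^2-2f(t+1/m)^2+f(t+2/m)^2\leq2m^2.
\]
The second part of \eqref{eq:ode} now gives $\rho(s)\prec m^2$, and the first gives
\[
|f'(t)|\leq\rho(t)\leq\rho(s)+O\big(m^3(s-t)\big)\prec m^2=f(t)^2.
\]
Thus $1/f$ has bounded derivative.
\end{proof}

Next we consider twisting. Call a curve $\beta$ a \emph{transversal} if $\I(\beta,\alpha)=2$. It meets $S_h$ in one essential arc, and we let $\beta_h$ be the curve in $S_h$ disjoint from this arc. Every pair of curves $\beta_0\subset S_0$, $\beta_1\subset S_1$ arises in this way.

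On $X\in\Teich(S)$, straighten the arc $\beta\cap S_h$ to a geodesic $\eta_h$ orthogonal to $\alpha$. The arc $\eta_h$ and the three seams cut the pair of pants $S_h\setminus\beta_h$ into four congruent right-angled pentagons. In particular the endpoints of $\eta_h$ bisect $\alpha$. The curve $\beta$ is homotopic to a broken geodesic made of $\eta_0$, $\eta_1$, and two segments that run along $\alpha$ from the ends of $\eta_0$ to the ends of $\eta_1$. Since $\beta$ is simple and both pairs of ends bisect $\alpha$, the two segments have the same signed length. We denote it by $\ell_\alpha(X)\theta_\beta(X)$.

Thus $\theta_\beta$ is a normalized Fenchel-Nielsen twist parameter. It is continuous on $\Teich(S)$, and changes by $\pm1$ when $\beta$ is Dehn twisted about $\alpha$.

\begin{lem}\label{lem:transversal}
Let $\beta,\beta'$ be transversals.
\begin{enumerate}
\item Where $\ell_\alpha\leq B$ we have, with an error depending only on $B$,
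\[
\ell_\beta=\ell_{\beta_0}+\ell_{\beta_1}+4\log(1/\ell_\alpha)+2\ell_\alpha|\theta_\beta|+O(1).
\]
\item Any two values of $\theta_\beta-\theta_{\beta'}$ on $\Teich(S)$ differ by at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $2d_h$ be the length of $\eta_h$. A lift of the broken geodesic to $\mathbb H^2$ is invariant under the half-turns about the midpoints of the lifts of $\eta_0$ and $\eta_1$ that it contains. The product of two consecutive half-turns is the deck transformation of $\beta$, so consecutive midpoints are at distance $\ell_\beta/2$. The formulas for pentagons and for distance in Fermi coordinates \cite[\S2.3]{Bus} therefore give
\begin{gather*}
\sinh d_h\,\sinh(\ell_\alpha/4)=\cosh(\ell_{\beta_h}/2),\\
\cosh(\ell_\beta/2)=\cosh d_0\cosh d_1\cosh(\ell_\alpha\theta_\beta)+\sinh d_0\sinh d_1.
\end{gather*}
For $\ell_\alpha\leq B$, the first shows that $\cosh d_h\asymp e^{\ell_{\beta_h}/2}/\ell_\alpha$. The second shows that $e^{\ell_\beta/2}\asymp\cosh d_0\cosh d_1\,e^{\ell_\alpha|\theta_\beta|}$. Now take logarithms.

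(2) Let $\eta_h'$ be the arcs of $\beta'$. For each of $\beta,\beta'$ choose one of its two segments along $\alpha$, which selects an endpoint of each of the four arcs. Let $\phi_h\in\mathbb R/\mathbb Z$ be the displacement along $\alpha$ from the selected endpoint of $\eta_h'$ to that of $\eta_h$, divided by $\ell_\alpha$. Two geodesics entering $S_h$ orthogonally at the same point coincide. So $\phi_h$ vanishes either everywhere or nowhere on $\Teich(S)$, and in both cases it lifts to a continuous function with values in $[0,1)$. The function $\theta_\beta-\theta_{\beta'}-(\phi_1-\phi_0)$ is then continuous and integer valued, hence constant.
\end{proof}

Fix a transversal $\delta$ with $\delta_0=a_0$ and $\delta_1=a_1$.

\begin{prop}\label{prop:poly}
For $t\geq1$, we have $(\ell_\delta-\ell_{a_0}-\ell_{a_1})(r(t))=O(t^8)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:alpha}, $t^{-2}\prec\ell_\alpha\leq B$ on $r([0,t])$. So by Lemma~\ref{lem:transversal}(1) it suffices to show that $|\theta_\delta(r(t))|\prec t^8$.

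Given $s\in[0,t]$, choose a transversal $\beta$ such that $\beta_0,\beta_1$ are Bers curves at $r(s)$ and $|\theta_\beta(r(s))|\leq1$. Lemma~\ref{lem:transversal}(1) gives
\[
\ell_\beta\leq8\log t+O(1)
\]
at $r(s)$, that is, $t^{-4}\prec e^{-\ell_\beta/2}$. By \eqref{eq:lip}, such a bound persists on the time interval $I=[s,s+ct^{-4}]\cap[0,t]$, where $c>0$ is independent of $s$ and $t$.

Applying Lemma~\ref{lem:transversal}(1) again, we find that $\ell_\alpha|\theta_\beta|\prec1+\log t\leq t$ on $I$, and so $|\theta_\beta|\prec t^3$ there. By Lemma~\ref{lem:transversal}(2), $\theta_\delta$ varies by $O(t^3)$ on $I$. Since $O(t^5)$ such intervals cover $[0,t]$, the claim follows.
\end{proof}

\subsection{Limit sets}

Let $\Delta\subset\PML(S)$ be the $1$--simplex with vertices $[\bar\lambda_0]$ and $[\bar\lambda_1]$. The laminations in Proposition~\ref{prop:ending} are nonminimal and carry both of these measures, so the next theorem implies Theorem~\ref{thm:main}.

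\begin{thm}\label{thm:limit}
For any infinite directions $v_0,v_1$, the limit set of $r$ is contained in $\Delta$. For $(v_0,v_1)$ in the dense $G_\delta$ set of Lemma~\ref{lem:baire}, with $A=2R+1$, the limit set is all of $\Delta$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:growth}, $r$ leaves every compact set. Suppose that $t_n\to\infty$ and $r(t_n)\to[\bar\nu]$, with scaling sequence $u_n$. The lengths of $\alpha$, $\bar\lambda_0$ and $\bar\lambda_1$ are bounded along $r$, so $\bar\nu$ has zero intersection number with each of them. Hence
\[
\bar\nu=x\alpha+x_0\bar\lambda_0+x_1\bar\lambda_1
\]
for some $x,x_0,x_1\geq0$. Since $|\bar\lambda_h|=1$,
\begin{equation}\label{eq:weights}
x_h=\I(a_h,\bar\nu)+\I(b_h,\bar\nu)=\lim_{n\to\infty}u_nL_h(r(t_n)).
\end{equation}
In particular $u_n\prec e^{-\kappa t_n}$, by Lemma~\ref{lem:growth}.

The arc $\delta\cap S_h$ has the same slope as $a_h$, so $\I(\delta,\bar\lambda_h)=\I(a_h,\bar\lambda_h)$. Proposition~\ref{prop:poly} now gives
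\[
2x=\I(\delta,\bar\nu)-\I(a_0,\bar\nu)-\I(a_1,\bar\nu)
=\lim_{n\to\infty}u_n\,(\ell_\delta-\ell_{a_0}-\ell_{a_1})(r(t_n))=0.
\]
Thus $[\bar\nu]\in\Delta$.

Now let $(v_0,v_1)$ be as in Lemma~\ref{lem:baire}. By Lemma~\ref{lem:compare}, for large $t$,
\[
\frac{L_0(r_{v_0}(t))}{L_1(r_{v_1}(t+2A))}\prec\frac{L_0(r(t+A))}{L_1(r(t+A))}.
\]
So there are times $t_n\to\infty$ with $L_0(r(t_n))/L_1(r(t_n))\to\infty$. Pass to a subsequence along which $r(t_n)$ converges. By \eqref{eq:weights} the limit has $x_1=0$, so it is $[\bar\lambda_0]$. Symmetrically, $[\bar\lambda_1]$ is a limit point. The limit set is a connected subset of $\Delta$ containing both vertices, and therefore equals $\Delta$.
\end{proof}

\end{document}
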